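\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\leT}{\leq_{\mathsf{T}}}
\newcommand{\nleT}{\nleq_{\mathsf{T}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Piecewise rigidity and the failure of $\sigma$-homogeneity\\ in compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
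A separable metrizable space is $\sigma$-homogeneous if it is a countable union of homogeneous subspaces. All finite-dimensional analytic spaces have this property, and Agostini and Medini left open whether every analytic space has it. We show that the answer is negative, even for Peano continua. In fact, every strongly infinite-dimensional compactum contains a $G_\delta$ subspace $X$ which is not countable-dimensional, and in which every homeomorphism between two subspaces moves only a zero-dimensional set of points. In particular, all homogeneous subspaces of $X$ are zero-dimensional. No definability is required of these subspaces, and the proof works in $\mathsf{ZF}+\mathsf{DC}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sectionintro}

A separable metrizable space is \emph{homogeneous} if its homeomorphism group acts transitively on it, and \emph{$\sigma$-homogeneous} if it is the union of countably many homogeneous subspaces. The second property is surprisingly common: A.~Ostrovsky proved in~\cite{ost} that it is shared by all zero-dimensional Borel spaces. There are two hypotheses in this theorem, and one can try to relax either of them by allowing
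\begin{enumerate}[(1)]
\item spaces of higher descriptive complexity;
\item spaces of higher dimension.
\end{enumerate}

The first direction is well understood. A.~Medini and Z.~Vidny\'anszky showed in~\cite{mv} that:
\begin{enumerate}[(a)]
\item under the Axiom of Determinacy $\mathsf{AD}$, every zero-dimensional space is $\sigma$-homogeneous;
\item under the Axiom of Choice, there is a zero-dimensional counterexample;
\item under $\mathsf{V}=\mathsf{L}$, there is a coanalytic zero-dimensional counterexample.
\end{enumerate}

In the second direction, the basic tool comes from the work of L.~Motto Ros, P.~Schlicht and V.~Selivanov on Wadge-like reducibilities~\cite{mss}. They compare spaces by means of \emph{piecewise homeomorphisms}, that is, bijections obtained by gluing countably many homeomorphisms between subspaces. They show that an uncountable Polish space is piecewise homeomorphic to the Baire space exactly when it is countable-dimensional (one implication goes back to Hurewicz and Wallman, and to Jayne and Rogers). Among the results which can be moved along such maps is Ostrovsky's theorem, so every countable-dimensional Polish space is $\sigma$-homogeneous \cite[Theorem 4.21 and Corollary 4.23]{mss}.

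The two directions were combined by C.~Agostini and A.~Medini, who proved in~\cite{am} that every finite-dimensional analytic space is $\sigma$-homogeneous. They stated as an open problem whether \emph{every} analytic space is $\sigma$-homogeneous. Infinite dimension is not in itself an obstacle, since the Hilbert cube is homogeneous. Nor does classical rigidity help: the continuum of H.~Cook~\cite{cook} has no continuous self-maps except the identity and the constants, but it is finite-dimensional, and therefore $\sigma$-homogeneous. A counterexample has to stay rigid after being cut into countably many arbitrary pieces.

In this paper we solve the problem by using the idea of~\cite{mss} in the opposite way. The countable-dimensional subsets of a space form a $\sigma$-ideal which is preserved by piecewise homeomorphisms, and we look for a space which has no symmetries at all modulo this $\sigma$-ideal. A space will be called \textbf{\emph{piecewise rigid}} if every homeomorphism between two of its subspaces is the identity outside a countable-dimensional set. Our main result (Theorem~\ref{theormain} and Corollary~\ref{corpeano}) is that
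\begin{quote}
\emph{there is a piecewise rigid Peano continuum which is not countable-dimensional, and no such space is $\sigma$-homogeneous.}
\end{quote}
Moreover, Polish examples can be found inside every strongly infinite-dimensional compactum. Thus the assumption on dimension cannot be removed from the theorem of Agostini and Medini, even for compact spaces. It cannot be removed from (a) either.

The construction uses computability theory. J.~Miller discovered in~\cite{mil} that the binary sequences computable from a point of the Hilbert cube can form an arbitrary countable Scott ideal. T.~Kihara and A.~Pauly~\cite{kp} used these ideals to tell \emph{spaces} apart up to piecewise homeomorphism. We need them to tell apart all the \emph{points} of one space, and that space has to be Polish. This is the main new step. The general shape of the example, a $G_\delta$ selector over the Cantor set completed by a countable-dimensional remainder, is that of the classical examples of Rubin, Schori and Walsh~\cite{rsw} and R.~Pol~\cite{pol}.

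Section~\ref{sectionprel} fixes the notation, and Section~\ref{sectionrigid} reduces the problem to finding a piecewise rigid Polish space which is not countable-dimensional. In Section~\ref{sectionideals} we assign to each binary sequence $r$ a Turing ideal $I_r\ni r$, injectively and by maps of the first Baire class. In Section~\ref{sectionpoints} we realize these ideals by points of a given compactum, without raising the Baire class. Section~\ref{sectionmain} contains the main theorem and its consequences.

\section{Notation and preliminaries}\label{sectionprel}

\subsection{Notation}

All arguments, except Remark~\ref{remoptimal}(2), take place in $\mathsf{ZF}+\mathsf{DC}$. The word ``space'' means ``separable metrizable space'', and a \emph{compactum} is a compact space. A \emph{Peano continuum} is a connected and locally connected compactum. The Cantor space is $\C=2^\omega$. The Hilbert cube is $\HH=[0,1]^\omega$, with a fixed compatible metric $d$. A \emph{box} is a product of relatively open subintervals of $[0,1]$ with rational endpoints, all but finitely many of which equal $[0,1]$. We fix the computable embedding
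\[
\iota\colon\C\to(0,1),\qquad \iota(y)=\frac13+\sum_{k\in\omega}y(k)\,3^{-k-1},
\]
and a computable bijection $\langle\cdot,\cdot\rangle\colon\omega^2\to\omega$ with $j\leq\langle j,e\rangle$ for all $j,e$.

\subsection{Dimension}\label{subsectiondim}

A space is \emph{zero-dimensional} if it has a base of clopen sets (so we include the empty space). It is \emph{countable-dimensional} if it is a countable union of zero-dimensional subspaces. For Polish spaces, this is the condition $\dim(X)\neq\infty$ of~\cite{mss}.

A \emph{partition between} disjoint closed sets $A,B\subseteq X$ is a set $X\setminus(U\cup V)$, where $U\supseteq A$ and $V\supseteq B$ are disjoint open sets. A sequence $\langle (A_j,B_j)\mid j\in\omega\rangle$ of pairs of disjoint closed sets is \emph{essential} if $\bigcap_j L_j\neq\emptyset$ whenever each $L_j$ is a partition between $A_j$ and $B_j$. A space is \emph{strongly infinite-dimensional} if it has an essential sequence, and \emph{weakly infinite-dimensional} otherwise. The Hilbert cube is strongly infinite-dimensional.

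We use the following classical facts, for which see~\cite{eng}.
\begin{enumerate}[(F1)]
\item Subspaces and countable products of zero-dimensional spaces are zero-dimensional. Every zero-dimensional space embeds into $\C$. Each $\RR^n$ is countable-dimensional.
\item Every open cover of a zero-dimensional space is refined by a countable cover consisting of pairwise disjoint clopen sets.
\item If $Z\subseteq X$ is zero-dimensional, then $Z$ is contained in a zero-dimensional $G_\delta$ subset of $X$, and between any two disjoint closed subsets of $X$ there is a partition missing $Z$.
\end{enumerate}

\subsection{Effectively closed sets}

We write $\leT$ for Turing reducibility on $\C$ and $w\oplus v$ for the usual join. The $e$-th partial function from $\omega$ to $\{0,1\}$ computable with oracle $w$ is $\Phi^w_e$. The \emph{columns} of $v\in\C$ are given by $v^{[e]}(k)=v(\langle e,k\rangle)$. A \emph{Turing ideal} is a nonempty subset of $\C$ closed under $\oplus$ and closed downward under $\leT$.

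A subset of $\C$ or of $\C\times\HH$ is $\Sigma^0_1$ if it is the union of a computably enumerable family of basic open sets, where the basic open subsets of $\HH$ are the boxes. It is $\Pi^0_1$ if its complement is $\Sigma^0_1$. These symbols always denote the lightface classes, which are countable. For $w\in\C$ we put
\[
P_w=\{v\mid w\oplus v\in P\}\ \text{ if }P\subseteq\C,\qquad
P_w=\{x\mid (w,x)\in P\}\ \text{ if }P\subseteq\C\times\HH .
\]
The following facts are standard.
\begin{enumerate}[(E1)]
\item The $\Pi^0_1$ sets are closed under finite intersections and under substitution of total computable maps $\C\to\C$.
\item (Effective compactness.) If $P\subseteq\C$ is $\Pi^0_1$, then $\{w\mid P_w=\emptyset\}$ is $\Sigma^0_1$. If $P\subseteq\C\times\HH$ is $\Pi^0_1$ and $W$ is a finite union of boxes, then $\{w\mid P_w\subseteq W\}$ is $\Sigma^0_1$. Both statements are uniform in indices for $P$ and $W$. In particular, if $P\subseteq\C$ is $\Pi^0_1$ and $P_w=\{v\}$, then $v\leT w$.
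\item Every closed subset of $\HH$ equals $P_a$ for some $\Pi^0_1$ set $P$ and some $a\in\C$. For every continuous partial map $f$ from $\C$ to $\C$ there is $z$ such that $f(y)\leT y\oplus z$ for all $y$ in the domain of $f$. Every countable subset of $\C$ has a $\leT$-upper bound.
\end{enumerate}

We say that $v$ is a \emph{completion} of $w$ if $v^{[e]}$ extends the partial function $\Phi^w_e$ for every $e$. The set
\[
R=\{w\oplus v\mid v\text{ is a completion of }w\}
\]
is $\Pi^0_1$, and $R_w\neq\emptyset$ for every $w$.

\begin{lemma}[Folklore]\label{lemmacompletion}
\begin{enumerate}[(1)]
\item If $v\in R_w$, then every $y\leT w$ is a column of $v$, and $v\nleT w$.
\item For every $\Pi^0_1$ set $P\subseteq\C$ there is a total computable map $S_P\colon\C\to\C$ such that $S_P(v)\in P_w$ whenever $v\in R_w$ and $P_w\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is immediate. The sequence $k\mapsto 1-v^{[k]}(k)$ is computable from $v$ and is not a column of $v$, so $v\nleT w$.

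(2) Identify finite binary strings with natural numbers. On input $\sigma$ and with oracle $w$, search for $b\in\{0,1\}$ such that no element of $P_w$ extends $\sigma^\frown(1-b)$, and output the first $b$ found. By (E2) this procedure is $\Phi^w_e$ for an index $e$ independent of $w$. Let $S_P(v)$ be the sequence $y$ defined by $y(k)=v^{[e]}(y\restriction k)$.

Suppose that $v\in R_w$ and that $y\restriction k$ has an extension in $P_w$. If $\Phi^w_e(y\restriction k)$ converges, then $y\restriction(k+1)$ has an extension in $P_w$ by the choice of $e$. If it diverges, then both immediate successors of $y\restriction k$ have one. Since $P_w$ is closed, it follows by induction that $y\in P_w$ whenever $P_w\neq\emptyset$.
\end{proof}

\subsection{The jump topology}

Let $\J$ be the set $2^\omega$ with the topology generated by the $\Sigma^0_1$ sets together with the $\Pi^0_1$ sets. This is the topology which makes the Turing jump an embedding (see e.g.~\cite{bbp}). It is second countable, zero-dimensional, and finer than that of $\C$. A map $f\colon T\to\J$ is continuous if and only if $f^{-1}(O)$ is clopen for every $\Sigma^0_1$ set $O$. In particular, total computable maps are continuous from $\J$ to $\J$.

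\begin{lemma}\label{lemmagraph}
Let $D\subseteq\C$ be closed, and let $f\colon D\to\HH$ be continuous for the topology which $D$ inherits from $\J$. Then the graph of $f$ is a $G_\delta$ subset of $\C\times\HH$.
\end{lemma}

\begin{proof}
Every open subset of $\J$ is $F_\sigma$ in $\C$. The complement of the graph in $D\times\HH$ is the union of the $F_\sigma$ sets $f^{-1}(B)\times B'$, where $B,B'$ range over pairs of disjoint boxes.
\end{proof}

\subsection{Decoders}

A \emph{decoder} is a sequence $\U=\langle (U_{k,0},U_{k,1})\mid k\in\omega\rangle$ of pairs of disjoint open subsets of $\HH$. We regard it as a partial map from $\HH$ to $\C$, by setting $\U(x)=y$ if $x\in U_{k,y(k)}$ for all $k$. It is \emph{$z$-effective} if there is a set of triples $(k,b,B)$, computably enumerable in $z$, such that each $U_{k,b}$ is the union of the corresponding boxes $B$. Every decoder is $z$-effective for some $z$.

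\begin{lemma}\label{lemmadecoder}
\begin{enumerate}[(1)]
\item Every continuous map $f\colon A\to\C$ with $A\subseteq\HH$ is a restriction of a decoder.
\item For $i\in\omega$ and $q\in\QQ$, the partial map $x\mapsto\iota^{-1}(x(i)-q)$ is a restriction of a decoder which is effective without an oracle.
\item There are decoders $\U^{e,w}$, for $e\in\omega$ and $w\in\C$, such that every $w$-effective decoder equals $\U^{e,w}$ for some $e$, and the sets $\{(w,x)\mid x\in U^{e,w}_{k,b}\}$ are $\Sigma^0_1$ uniformly in $e,k,b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A_{k,b}=\{x\in A\mid f(x)(k)=b\}$, which is clopen in $A$. Put $U_{k,b}=\{x\mid d(x,A_{k,b})<d(x,A_{k,1-b})\}$, where $d(x,\emptyset)=\infty$.

(2) Let $U_{k,b}$ be the set of $x$ such that $x(i)-q$ is strictly closer to $\iota(\{y\mid y(k)=b\})$ than to $\iota(\{y\mid y(k)=1-b\})$. The distances from these compact sets are uniformly computable functions.

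(3) Run the $e$-th machine enumerating triples $(k,b,B)$ with oracle $w$. Discard $(k,b,B)$ if $B$ meets a box $B'$ such that $(k,1-b,B')$ was accepted earlier, and accept it otherwise. This test is decidable. The accepted triples always define a decoder, and nothing is discarded if the machine already enumerates one.
\end{proof}

\section{Piecewise rigid spaces}\label{sectionrigid}

\begin{definition}\label{defrigid}
Let $X$ be a space. The \emph{support} of a homeomorphism $\varphi\colon A\to B$ between subspaces of $X$ is the set $\supp(\varphi)=\{x\in A\mid\varphi(x)\neq x\}$. We call $X$ \emph{piecewise rigid} if all such supports are countable-dimensional.
\end{definition}

No restriction is placed on the sets $A$ and $B$. The notion does not change if we allow $\varphi$ to be a piecewise homeomorphism, because countable-dimensional sets are closed under countable unions. Of course, it is of interest only when $X$ itself is not countable-dimensional.

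\begin{proposition}\label{prophomog}
Every $\sigma$-homogeneous subspace of a piecewise rigid space is countable-dimensional.
\end{proposition}

\begin{proof}
It suffices to consider a homogeneous subspace $M$ with at least two points. The supports of the homeomorphisms of $M$ onto itself are open in $M$, and they cover $M$ by homogeneity. Hence countably many of them cover $M$, and each is countable-dimensional.
\end{proof}

The next proposition lets us pass from Polish spaces to compact ones. The existence of compactifications with countable-dimensional remainder is due to A.~Lelek~\cite{lel}; we include the short argument since it also gives local connectedness.

\begin{proposition}\label{propcompact}
\begin{enumerate}[(1)]
\item Every Polish space $X$ is a subspace of a Peano continuum $Y$ such that $Y\setminus X$ is countable-dimensional.
\item If $X\subseteq Y$ is piecewise rigid and $Y\setminus X$ is countable-dimensional, then $Y$ is piecewise rigid.
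\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $X=\HH\setminus\bigcup_n F_n$, where $F_0\subseteq F_1\subseteq\dotsb$ are nonempty closed sets. Define a continuous map $f\colon\HH\to(\RR^2)^\omega$ by
\[
f(x)(n)=\big(d(x,F_n),\ x(n)\cdot d(x,F_n)\big).
\]
Then $Y=f(\HH)$ is a Peano continuum, being a metrizable continuous image of one. For $x\in X$ the first entry of $f(x)(n)$ is positive, and $x(n)$ is the quotient of the two entries. Hence $f\restriction X$ is an embedding. All coordinates of $f$ from the $n$-th on vanish on $F_n$, so $f(F_n)$ embeds into $\RR^{2n}$. Therefore $Y\setminus f(X)\subseteq\bigcup_n f(F_n)$ is countable-dimensional.

(2) Let $\varphi\colon A\to B$ be a homeomorphism between subspaces of $Y$, and let $\psi$ be its restriction to $X\cap\varphi^{-1}(B\cap X)$. Then $\supp(\varphi)$ is covered by the three countable-dimensional sets $\supp(\psi)$, $A\setminus X$ and $\varphi^{-1}(B\setminus X)$.
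\end{proof}

\section{Pairwise distinct Turing ideals of low complexity}\label{sectionideals}

Starting from $r\in\C$ and repeatedly adjoining completions, one generates a Turing ideal containing $r$. We will choose the completions so that different starting points, even Turing equivalent ones, generate different ideals. All choices have to be continuous in the jump topology.

A single step is provided by the following lemma. It is a parametrized combination of the low basis and cone avoidance arguments of Jockusch and Soare~\cite{js}; for the uniformity of the low basis theorem see also~\cite{bbp}.

\begin{lemma}\label{lemmaextension}
Let $T$ be a zero-dimensional space and let $w\colon T\to\J$ be continuous. Suppose we are given
\begin{enumerate}[-]
\item finitely many continuous maps $h_i\colon T\to\J$, and
\item finitely many continuous maps $g_i\colon T\to\C$ and closed sets $F_i\subseteq T$ such that $g_i(t)\nleT w(t)$ for all $t\in F_i$.
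\end{enumerate}
Then there is a map $v\colon T\to\C$ such that $t\mapsto w(t)\oplus v(t)$ is continuous from $T$ to $\J$ and, for all $t\in T$ and all relevant $i$,
\begin{enumerate}[(1)]
\item $v(t)$ is a completion of $w(t)$;
\item $v(t)\nleT h_i(t)$;
\item if $t\in F_i$, then $g_i(t)\nleT w(t)\oplus v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{condition} is a locally constant map $t\mapsto P^t$ from $T$ to the $\Pi^0_1$ subsets of $R$, such that $P^t_{w(t)}\neq\emptyset$ for all $t$. By (E2) and the continuity of $w$,
\begin{equation}\label{eqclopen}\tag{$*$}
\{t\in T\mid P_{w(t)}\neq\emptyset\}\text{ is clopen for every $\Pi^0_1$ set }P\subseteq\C .
\end{equation}
Let $\langle O_e\mid e\in\omega\rangle$ list the $\Sigma^0_1$ subsets of $\C$. Starting from the constant condition $R$, we build a pointwise decreasing sequence of conditions which meets each of the following countably many requirements at some stage.
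\begin{enumerate}
\item[$(\mathrm{A}_e)$] For $v\in P^t_{w(t)}$, the truth value of ``$w(t)\oplus v\in O_e$'' depends only on $t$, and is locally constant in $t$.
\item[$(\mathrm{B}_{i,e})$] For every $t$, no $v\in P^t_{w(t)}$ equals $\Phi_e^{h_i(t)}$.
\item[$(\mathrm{C}_{i,e})$] For every $t\in F_i$, no $v\in P^t_{w(t)}$ satisfies $\Phi_e^{w(t)\oplus v}=g_i(t)$.
\end{enumerate}
Once met, a requirement is met by all smaller conditions.

By (F2), it is enough to meet a requirement locally. So let $t_0\in T$, and let $P$ be the value of the current condition near $t_0$. We find a $\Pi^0_1$ set $P'\subseteq P$ such that, for all $t$ in some neighborhood of $t_0$, the section $P'_{w(t)}$ is nonempty and the requirement holds for $P'$.

For $(\mathrm{A}_e)$, let $P'=P\setminus O_e$ if $(P\setminus O_e)_{w(t_0)}\neq\emptyset$, and let $P'=P$ otherwise. By~\eqref{eqclopen} the same alternative holds for all $t$ near $t_0$. The truth value in question is constantly false in the first case, and constantly true in the second.

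For $(\mathrm{B}_{i,e})$, note that $P_{w(t_0)}$ is not a singleton, by (E2) and Lemma~\ref{lemmacompletion}(1). Choose $k$ at which two of its elements differ. Choose $b\in\{0,1\}$ such that $\Phi_e^{h_i(t_0)}(k)$ does not converge to $b$, and let $P'=\{u\oplus v\in P\mid v(k)=b\}$. Failure to converge to $b$ is a $\Pi^0_1$ property of the oracle, so it persists near $t_0$ by the continuity of $h_i$ into $\J$. The nonemptiness of $P'_{w(t)}$ persists by~\eqref{eqclopen}.

For $(\mathrm{C}_{i,e})$, if $t_0\notin F_i$ we take $P'=P$ and a neighborhood disjoint from $F_i$. Assume that $t_0\in F_i$, put $g=g_i(t_0)$, and consider the $\Pi^0_1$ sets
\[
P(k,b)=\{u\in P\mid \Phi^u_e(k)\text{ does not converge to }b\}.
\]
Since $P=P(k,0)\cup P(k,1)$, for each $k$ there is at most one $b$ with $P(k,b)_{w(t_0)}=\emptyset$. If $P(k,g(k))_{w(t_0)}$ were empty for every $k$, then by (E2) we could compute $g(k)$ from $w(t_0)$ by searching for this $b$. This contradicts $t_0\in F_i$. So there is $k$ such that $P'=P(k,g(k))$ has a nonempty section at $w(t_0)$. For $t$ near $t_0$ the section at $w(t)$ is still nonempty and $g_i(t)(k)=g(k)$, as needed.

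For each $t$, the sections at $w(t)$ of the resulting conditions form a decreasing sequence of nonempty compact sets. Their intersection is a single point $v(t)$, because the requirements $(\mathrm{A}_e)$ decide every bit. The same requirements show that $\{t\mid w(t)\oplus v(t)\in O_e\}$ is clopen for every $e$, which is the desired continuity. Part (1) holds since all the conditions are contained in $R$. Parts (2) and (3) follow from the requirements $(\mathrm{B}_{i,e})$ and $(\mathrm{C}_{i,e})$, respectively.
\end{proof}

If two starting points generated the same ideal, each would appear after finitely many steps in the construction performed for the other. When this happens, we use a bit on which they differ to give them different roles. One adds a new element to its ideal, and the other avoids that element from then on.

\begin{proposition}\label{propideals}
There are continuous maps $w_n\colon\J\to\J$, for $n\in\omega$, such that for every $r$:
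\begin{enumerate}[(1)]
\item $w_0(r)=r$;
\item $w_{n+1}(r)=w_n(r)\oplus v_n(r)$, where $v_n(r)$ is a completion of $w_n(r)$;
\item the Turing ideal $I_r=\{y\mid\exists n\,(y\leT w_n(r))\}$ is different from $I_s$ for every $s\neq r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\langle k_n\mid n\in\omega\rangle$ list each natural number infinitely often. Once $w_{j+1}$ is defined, put $u_{j,e}(r)=v_j(r)^{[e]}$. This is a total computable function of $w_{j+1}(r)$, so $u_{j,e}\colon\J\to\J$ is continuous. Once $w_0,\dotsc,w_n$ are defined, put
\[
N_n(r)=\{u_{j,e}(r)\mid j,e<n\},
\]
and call an ordered pair $(s,r)$ \emph{$n$-linked} if
\[
s(k_n)=0,\qquad r(k_n)=1,\qquad s\in N_n(r),\qquad r\in N_n(s).
\]
We define $w_m$ by recursion on $m$ so that, besides (1) and (2),
\begin{equation}\tag{$\dagger_m$}
w_{n+1}(r)\nleT w_m(s)\quad\text{whenever $n<m$ and $(s,r)$ is $n$-linked.}
\end{equation}
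This is vacuous for $m=0$. Suppose that $w_0,\dotsc,w_m$ have been defined. For $n<m$ and $j,e<n$, let
\[
g_{n,j,e}=w_{n+1}\circ u_{j,e},\qquad
F_{n,j,e}=\{s\mid (s,u_{j,e}(s))\text{ is $n$-linked}\}.
\]
The set $F_{n,j,e}$ is closed in $\J$. Indeed, it is defined by two clopen conditions on bits, together with the finite disjunction of the closed conditions $u_{j',e'}(u_{j,e}(s))=s$ for $j',e'<n$. By $(\dagger_m)$ we have $g_{n,j,e}(s)\nleT w_m(s)$ for all $s\in F_{n,j,e}$.

Let $T_b=\{r\in\J\mid r(k_m)=b\}$. We apply Lemma~\ref{lemmaextension} twice, each time with the appropriate restrictions of $w_m$, of the maps $g_{n,j,e}$ and of the sets $F_{n,j,e}$. First we apply it on $T_0$, with no maps $h_i$. This defines $v_m$ and $w_{m+1}$ on $T_0$. Let $\tilde w\colon\J\to\J$ be the continuous map which equals $w_{m+1}$ on $T_0$ and $w_m$ on $T_1$. Next we apply the lemma on $T_1$, with the maps
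\[
h_{j,e}=\tilde w\circ u_{j,e}\qquad(j,e<m).
\]
This defines $v_m$ and $w_{m+1}$ on $T_1$, and $w_{m+1}$ is continuous because $T_0$ and $T_1$ are clopen.

We check $(\dagger_{m+1})$. Let $(s,r)$ be $n$-linked. If $n<m$, then $r=u_{j,e}(s)$ for some $j,e<n$, and $s\in F_{n,j,e}$. Hence $w_{n+1}(r)=g_{n,j,e}(s)\nleT w_{m+1}(s)$ by Lemma~\ref{lemmaextension}(3). If $n=m$, then $s\in T_0$, $r\in T_1$, and $s=u_{j,e}(r)$ for some $j,e<m$. Hence $v_m(r)\nleT h_{j,e}(r)=w_{m+1}(s)$ by Lemma~\ref{lemmaextension}(2), and so $w_{m+1}(r)\nleT w_{m+1}(s)$. This completes the recursion.

By Lemma~\ref{lemmacompletion}(1), $I_r$ is the increasing union of the sets $N_n(r)$. Suppose that $r\neq s$ and $I_r=I_s$. By symmetry we may assume that $s(k)=0$ and $r(k)=1$ for some $k$. Since $s\in I_r$ and $r\in I_s$, the pair $(s,r)$ is $n$-linked for any sufficiently large $n$ with $k_n=k$. For such an $n$, the statements $(\dagger_m)$ with $m>n$ give $w_{n+1}(r)\in I_r\setminus I_s$, a contradiction.
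\end{proof}

The maps $w_n,v_n$ and the ideals $I_r$ are fixed from now on.

\section{Points with a prescribed ideal}\label{sectionpoints}

Let $K$ be a compactum with an essential sequence $\langle (A_j,B_j)\mid j\in\omega\rangle$. Interleave Urysohn functions for these pairs with the coordinates of an embedding of $K$ into $\HH$. In this way we may assume that $K\subseteq\HH$, that $x(2j)=0$ for $x\in A_j$, and that $x(2j)=1$ for $x\in B_j$.

\subsection{Large compact sets}

The following is a covering formulation of essentiality, chosen because it is easy to handle effectively.

\begin{definition}
An open set $W\subseteq\HH$ is \emph{$j$-split} if it is the union of two disjoint, possibly empty, open sets $U,V$ such that $x(2j)<1$ on $U$ and $x(2j)>0$ on $V$. A closed set $F\subseteq\HH$ is \emph{$m$-large} if it is not covered by any sequence $\langle W_j\mid j\geq m\rangle$ in which each $W_j$ is $j$-split. It is \emph{large} if it is $m$-large for some $m$.
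\end{definition}

Large sets are nonempty. By compactness, a closed set which is not $m$-large is covered by $j$-split sets $W_j$ with $j$ ranging over a finite interval $[m,m')$. In this situation we say that it is \emph{covered on} $[m,m')$.

\begin{lemma}\label{lemmalarge}
\begin{enumerate}[(1)]
\item $K$ is $0$-large.
\item If $F$ is $m$-large and $0<c<1$, then $\{x\in F\mid x(2m)=c\}$ is $(m+1)$-large.
\item If a finite union of closed sets is large, then so is one of them.
\item If $P\subseteq\C\times\HH$ is $\Pi^0_1$ and $m\in\omega$, then $\{w\mid P_w\text{ is $m$-large}\}$ is $\Pi^0_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $K\subseteq\bigcup_{j<n}(U_j\cup V_j)$, with $U_j,V_j$ as in the definition of a $j$-split set. Shrink this to a cover of $K$ by closed subsets $U'_j\subseteq U_j\cap K$ and $V'_j\subseteq V_j\cap K$. The closed sets $A_j\cup U'_j$ and $B_j\cup V'_j$ are disjoint, so there is a partition $L_j$ between them in $K$. Then $\bigcap_{j<n}L_j=\emptyset$, contradicting essentiality.

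(2) The set $\{x\mid x(2m)\neq c\}$ is $m$-split.

(3) Suppose that none of $F_0,\dotsc,F_{n-1}$ is large, and let $m_0\in\omega$. Choose successively $m_{i+1}>m_i$ such that $F_i$ is covered on $[m_i,m_{i+1})$. Then the union is covered on $[m_0,m_n)$, so it is not $m_0$-large.

(4) By compactness, $P_w$ fails to be $m$-large if and only if it is covered on some $[m,m')$ by split sets whose two parts are finite unions of boxes. It is decidable whether two finite unions of boxes are the parts of a $j$-split set. Now apply (E2).
\end{proof}

The next lemma adapts the usual proof that a map from a strongly infinite-dimensional compactum to a finite-dimensional one has a strongly infinite-dimensional fiber. It says that a decoder can be made nowhere defined, or constant wherever it is defined, without losing largeness.

\begin{lemma}\label{lemmafiber}
Let $F$ be large and let $\U$ be a decoder. Then at least one of the closed sets
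\[
E_k=F\setminus(U_{k,0}\cup U_{k,1})\quad(k\in\omega),\qquad
F[y]=F\setminus\bigcup_{k\in\omega}U_{k,1-y(k)}\quad(y\in\C)
\]
is large.
\end{lemma}

\begin{proof}
Suppose that none of them is large, and fix $m$. We show that $F$ is not $m$-large. For a finite binary string $\sigma$, put
\[
F[\sigma]=F\setminus\bigcup_{k<|\sigma|}U_{k,1-\sigma(k)},\qquad
U_\sigma=\bigcap_{k<|\sigma|}U_{k,\sigma(k)} .
\]
Each $F[y]$ is covered on some interval $[m,m_y)$. It is the decreasing intersection of the compact sets $F[y\restriction l]$, so one of these is covered on $[m,m_y)$ too. By the compactness of $\C$, there are $l$ and $m'$ such that for every $\sigma\in2^l$ the set $F[\sigma]$ is covered by $j$-split sets $W^\sigma_j$ with $m\leq j<m'$.

The open sets $U_\sigma$, for $\sigma\in2^l$, are pairwise disjoint. Hence
\[
W_j=\bigcup_{\sigma\in2^l}(W^\sigma_j\cap U_\sigma)
\]
is $j$-split for $m\leq j<m'$. Since $F\cap U_\sigma\subseteq F[\sigma]$, these sets cover $F\cap\bigcup_{\sigma\in2^l}U_\sigma$. The rest of $F$ is $\bigcup_{k<l}E_k$. By Lemma~\ref{lemmalarge}(3) this set is not large, so it is covered on some $[m',m'')$. Therefore $F$ is covered on $[m,m'')$.
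\end{proof}

\subsection{Selecting the points}

By (E3), fix $a\in\C$ such that $K$ is the section at $a$ of a $\Pi^0_1$ set, and let
\[
D=\{a\oplus y\mid y\in\C\}.
\]
This is a closed subset of $\C$. In the next proposition and its proof, $D$ carries the topology inherited from $\J$.

\begin{proposition}\label{proppoints}
There is a continuous map $r\mapsto p_r$ from $D$ to $K$ such that for every $r\in D$:
\begin{enumerate}[(1)]
\item $p_r(0)=\iota(r)$, and for every $n$ there is $i$ with $p_r(i)=\iota(w_n(r))$;
\item if $z\in I_r$, $\U$ is a $z$-effective decoder, and $\U(p_r)$ is defined, then $\U(p_r)\in I_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a family $\langle F(r)\mid r\in D\rangle$ of closed subsets of $\HH$ \emph{$n$-definable} if $D$ can be divided into countably many disjoint clopen pieces, on each of which $F(r)=P_{w_n(r)}$ for a fixed $\Pi^0_1$ set $P\subseteq\C\times\HH$. For $j\leq n$, the sequence $w_j(r)$ is obtained from $w_n(r)$ by a total computable map independent of $r$. Hence $n$-definable families are also $(n+1)$-definable. If $F$ is $n$-definable, then
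\begin{equation}\label{eqlarge}\tag{$\ddagger$}
\{r\in D\mid F(r)\text{ is $m$-large}\}\text{ is clopen for every }m,
\end{equation}
by Lemma~\ref{lemmalarge}(4) and the continuity of $w_n$.

This gives the following \emph{selection principle}. Suppose that $F_0,F_1,\dotsc$ are $n$-definable families, and that for each $r$ some $F_i(r)$ is large. Let $i(r)$ be the first component of the least code $\langle i,m\rangle$ such that $F_i(r)$ is $m$-large. By~\eqref{eqlarge} the function $i(r)$ is locally constant, so $r\mapsto F_{i(r)}(r)$ is an $n$-definable family of large sets.

We construct $n$-definable families $K_n$ of large sets, with $K_{n+1}(r)\subseteq K_n(r)$. Let $K_0(r)=K$. This family is $0$-definable because $a$ is the left half of $w_0(r)=r$. Given $K_n$, where $n=\langle j,e\rangle$, we proceed in three steps.

\medskip
\emph{Step 1: writing $w_n(r)$ into a coordinate.} Let $m(r)$ be the least $m$ such that $K_n(r)$ is $m$-large. This is locally constant by~\eqref{eqlarge}. Put
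\[
F(r)=\{x\in K_n(r)\mid x(2m(r))=\iota(w_n(r))\}.
\]
The family $F$ is $n$-definable, and its members are large by Lemma~\ref{lemmalarge}(2). For $n=0$ we have $m(r)=0$ by Lemma~\ref{lemmalarge}(1).

\medskip
\emph{Step 2: controlling one decoder.} Let $E_k(r)$ and $F(r)[y]$ be the sets of Lemma~\ref{lemmafiber} for $F(r)$ and the decoder $\U^{e,w_j(r)}$. Each family $E_k$ is $n$-definable by Lemma~\ref{lemmadecoder}(3).

Consider one of the clopen pieces $T$ witnessing that $F$ is $n$-definable. By Lemma~\ref{lemmadecoder}(3) again, there is a $\Pi^0_1$ set $P\subseteq\C\times\HH$ such that
\[
F(r)[y]=P_{w_n(r)\oplus y}\qquad(r\in T,\ y\in\C).
\]
For each $m$, the set $L(m)=\{u\mid P_u\text{ is $m$-large}\}$ is $\Pi^0_1$ by Lemma~\ref{lemmalarge}(4). Using Lemma~\ref{lemmacompletion}(2), put
\[
y_m(r)=S_{L(m)}(v_n(r))\qquad(r\in T).
\]
If $F(r)[y]$ is $m$-large for some $y$, then $L(m)_{w_n(r)}\neq\emptyset$, and hence $F(r)[y_m(r)]$ is $m$-large. On $T$, the sequence $y_m(r)$ is a fixed total computable function of $w_{n+1}(r)$. In particular $y_m(r)\in I_r$.

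Doing this on every piece, we obtain $(n+1)$-definable families $r\mapsto F(r)[y_m(r)]$, for $m\in\omega$. By Lemma~\ref{lemmafiber}, for every $r$ one of the countably many sets $E_k(r)$, $F(r)[y_m(r)]$ is large. The selection principle yields an $(n+1)$-definable family $G$ of large sets, with each $G(r)$ of one of these two forms. The decoder $\U^{e,w_j(r)}$ is nowhere defined on $E_k(r)$, and its only possible value on $F(r)[y_m(r)]$ is $y_m(r)$. So all its values on $G(r)$ belong to $I_r$.

\medskip
\emph{Step 3: reducing the diameter.} Cover $\HH$ by finitely many closures of boxes, each of diameter at most $2^{-n}$. By Lemma~\ref{lemmalarge}(3) and the selection principle, we can choose one of them, say $B_n(r)$, so that $B_n$ is locally constant and $K_{n+1}(r)=G(r)\cap B_n(r)$ is large. The family $K_{n+1}$ is $(n+1)$-definable.

\medskip
Let $p_r$ be the unique point of $\bigcap_n K_n(r)$. The map $r\mapsto p_r$ is continuous because $p_r\in B_n(r)$ and each $B_n$ is locally constant. Part (1) is ensured by Step~1. For (2), choose $j$ with $z\leT w_j(r)$. Then $\U$ is $w_j(r)$-effective, so it equals $\U^{e,w_j(r)}$ for some $e$. Step~2 for $n=\langle j,e\rangle$ gives $\U(p_r)\in I_r$.
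\end{proof}

\begin{remark}
For a single $r$ and $K=\HH$, Proposition~\ref{proppoints} is essentially Miller's theorem that every countable Scott ideal is the ideal of some point of the Hilbert cube~\cite{mil}. The additional information needed here is the dependence on $r$. A Borel choice of the points would only give a Borel space, whereas continuity in the jump topology gives a Polish one.
\end{remark}

\section{Spaces which are not $\sigma$-homogeneous}\label{sectionmain}

\subsection{Polish spaces}

We keep the notation of Section~\ref{sectionpoints}, and put
\[
X=\{p_r\mid r\in D\},\qquad Z_z=\{p_r\mid r\in D,\ z\notin I_r\}\quad(z\in\C).
\]
Since $p_r(0)=\iota(r)$, the index $r$ is determined by the point $p_r$, and the map $p_r\mapsto r$ is continuous from $X$ to $\C$.

We first identify the countable-dimensional subsets of $X$. The implication (1)~$\Rightarrow$~(2) below is a topological form of the fact that continuous degrees are almost total, due to Andrews, Igusa, Miller and Soskova~\cite{aims}. The implication (3)~$\Rightarrow$~(1) is an instance of the connection between countable dimension and Turing degrees found in~\cite{kp}.

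\begin{lemma}\label{lemmasmall}
For $A\subseteq X$ the following are equivalent:
\begin{enumerate}[(1)]
\item $A\subseteq Z_z$ for some $z\in\C$;
\item $A$ is zero-dimensional;
\item $A$ is countable-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2). If $p_r(i)=\iota(z)+q$ for some $i\in\omega$ and $q\in\QQ$, then $z\in I_r$ by Lemma~\ref{lemmadecoder}(2) and Proposition~\ref{proppoints}(2). Therefore
\[
Z_z\subseteq\big([0,1]\setminus(\iota(z)+\QQ)\big)^\omega .
\]
The space on the right is zero-dimensional, since $\iota(z)+\QQ$ is dense in $\RR$.

(2) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1). By (F1), write $A=\bigcup_l M_l$ with embeddings $e_l\colon M_l\to\C$. For $l,i\in\omega$, the formula
\[
f_{l,i}(y)=\iota^{-1}\big(e_l^{-1}(y)(i)\big)
\]
defines a continuous partial map from $\C$ to $\C$. By Lemma~\ref{lemmadecoder}(1) and (E3), there is $z$ such that each $e_l$ is a restriction of a $z$-effective decoder, and $f_{l,i}(y)\leT y\oplus z$ whenever $f_{l,i}(y)$ is defined.

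Suppose that $p_r\in M_l$ and $z\in I_r$. By Proposition~\ref{proppoints}(2), the sequence $y=e_l(p_r)$ belongs to $I_r$, so $y\oplus z\leT w_n(r)$ for some $n$. By Proposition~\ref{proppoints}(1), there is $i$ with $w_{n+1}(r)=f_{l,i}(y)$. Hence $w_{n+1}(r)\leT w_n(r)$, contradicting Lemma~\ref{lemmacompletion}(1). Thus $A\subseteq Z_z$.
\end{proof}

\begin{lemma}\label{lemmamonotone}
Let $A\subseteq X$ and let $\varphi\colon A\to X$ be continuous. Then there is $z\in\C$ such that $I_s\subseteq I_r$ whenever $p_r\in A\setminus Z_z$ and $\varphi(p_r)=p_s$.
\end{lemma}

\begin{proof}
Choose $z$ such that each of the continuous partial maps $x\mapsto\iota^{-1}(\varphi(x)(i))$, for $i\in\omega$, is a restriction of a $z$-effective decoder. Let $r,s$ be as in the statement, so that $z\in I_r$. By Proposition~\ref{proppoints}(1), each $w_n(s)$ is the value of one of these decoders at $p_r$. Hence $w_n(s)\in I_r$ by Proposition~\ref{proppoints}(2).
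\end{proof}

\begin{theorem}\label{theormain}
Every strongly infinite-dimensional compactum $K$ contains a $G_\delta$ subspace $X$ with the following properties:
\begin{enumerate}[(1)]
\item $X$ is not countable-dimensional;
\item every homeomorphism between two subspaces of $X$ has zero-dimensional support, so $X$ is piecewise rigid;
\item every $\sigma$-homogeneous subspace of $X$ is zero-dimensional.
\end{enumerate}
In particular, $X$ is a Polish space which is not $\sigma$-homogeneous.
\end{theorem}

\begin{proof}
Let $X$ be as above. By Lemma~\ref{lemmagraph}, the set $\{(r,p_r)\mid r\in D\}$ is $G_\delta$ in $\C\times\HH$. It is homeomorphic to $X$, because $p_r\mapsto r$ is continuous. Hence $X$ is Polish, and therefore $G_\delta$ in $K$.

(1) For every $z$ we have $z\in I_{a\oplus z}$, so $p_{a\oplus z}\in X\setminus Z_z$. Now apply Lemma~\ref{lemmasmall}.

(2) Let $\varphi\colon A\to B$ be a homeomorphism between subspaces of $X$. Let $z_0$ and $z_1$ be given by Lemma~\ref{lemmamonotone} for $\varphi$ and $\varphi^{-1}$, respectively. Suppose that $\varphi(p_r)=p_s$, with $p_r\notin Z_{z_0}$ and $p_s\notin Z_{z_1}$. Then $I_r=I_s$, and so $r=s$ by Proposition~\ref{propideals}(3). This shows that
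\[
\supp(\varphi)\subseteq Z_{z_0}\cup\varphi^{-1}(B\cap Z_{z_1}).
\]
Both sets on the right are zero-dimensional by Lemma~\ref{lemmasmall}. Hence $\supp(\varphi)$ is countable-dimensional, and by the same lemma it is zero-dimensional.

(3) Combine (2) with Proposition~\ref{prophomog} and Lemma~\ref{lemmasmall}.
\end{proof}

\subsection{Compact spaces}

Take $X$ as in Theorem~\ref{theormain} for $K=\HH$, and let $Y\supseteq X$ be the Peano continuum given by Proposition~\ref{propcompact}(1). The next corollary answers the question of Agostini and Medini.

\begin{corollary}\label{corpeano}
The Peano continuum $Y$ is piecewise rigid, and it is neither countable-dimensional nor $\sigma$-homogeneous. An analytic subspace of $Y$ is $\sigma$-homogeneous if and only if it is countable-dimensional.
\end{corollary}

\begin{proof}
The space $Y$ is piecewise rigid by Proposition~\ref{propcompact}(2), and it is not countable-dimensional because it contains $X$. By Proposition~\ref{prophomog}, all its $\sigma$-homogeneous subspaces are countable-dimensional, so $Y$ is not one of them. Conversely, by (F3) a countable-dimensional analytic space is a countable union of zero-dimensional analytic spaces, and these are $\sigma$-homogeneous by~\cite{am}.
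\end{proof}

\begin{remark}\label{remoptimal}
\begin{enumerate}[(1)]
\item The continuum $Y$ is weakly infinite-dimensional, by Pol's argument from~\cite{pol}. Indeed, let pairs $(A'_j,B'_j)$ of disjoint closed subsets of $Y$ be given, and write $Y\setminus X=\bigcup_{j\geq1}M_j$ with each $M_j$ zero-dimensional. For $j\geq1$, use (F3) to choose a partition $L_j$ between $A'_j$ and $B'_j$ which misses $M_j$. Then $\bigcap_{j\geq1}L_j$ is a compact subset of $X$. It embeds into $\C$ by $p_r\mapsto r$, so it is missed by some partition between $A'_0$ and $B'_0$. Thus the theorem that countable-dimensional compacta are $\sigma$-homogeneous does not extend even to weakly infinite-dimensional ones.

\item In $\mathsf{ZFC}$, every Polish space is a union of $\aleph_1$ homogeneous subspaces, so Corollary~\ref{corpeano} is optimal as regards the number of pieces. To see this, take $\aleph_1$ distinct cosets $c_\alpha+\QQ$ in $\RR$. The zero-dimensional $G_\delta$ sets $([0,1]\setminus(c_\alpha+\QQ))^\omega$ cover $\HH$, and their traces on a Polish subspace of $\HH$ are $\sigma$-homogeneous by~\cite{ost}.
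\end{enumerate}
\end{remark}

Piecewise rigidity also has consequences for the isomorphisms studied in~\cite{mss}. A \emph{$\mathsf{D}_n$-isomorphism} is a bijection which preserves $\mathbf{\Sigma}^0_n$ sets in both directions. For $1\leq n<\omega$, every $\mathsf{D}_n$-isomorphism between Polish spaces is a piecewise homeomorphism \cite[Proposition 3.11 and Lemma 4.2]{mss}. By \cite[Theorem 4.21]{mss}, every uncountable countable-dimensional Polish space is $\mathsf{D}_3$-isomorphic to the sum of two copies of itself. This fails for $Y$ at every finite level.

\begin{corollary}\label{corsums}
Let $1\leq l<k<\omega$, and regard $k$ and $l$ as discrete spaces. Then $Y\times k$ and $Y\times l$ are not piecewise homeomorphic. Hence they are not $\mathsf{D}_n$-isomorphic for any $1\leq n<\omega$.
\end{corollary}

\begin{proof}
Let $h\colon Y\times k\to Y\times l$ be a piecewise homeomorphism. After refining the pieces, we may assume that each of them lies in one copy of $Y$ and is mapped into one copy of $Y$. Each piece then induces a homeomorphism between subspaces of $Y$. By Corollary~\ref{corpeano}, some $y\in Y$ lies outside the supports of all these countably many homeomorphisms. Then $h$ maps $\{y\}\times k$ injectively into $\{y\}\times l$, which is impossible.
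\end{proof}

Kihara and Pauly constructed continuum many compacta which are pairwise incomparable under piecewise embeddability~\cite{kp}. Inside $Y$ one finds a family with a stronger property.

\begin{corollary}\label{corfamily}
There are compacta $Y_t\subseteq Y$, for $t\in\C$, none of which is countable-dimensional, such that every space which embeds into two of them is countable-dimensional.
\end{corollary}

\begin{proof}
Let $X_t=\{p_{a\oplus(t\oplus y)}\mid y\in\C\}$, and let $Y_t$ be the closure of $X_t$ in $Y$. The set $X_t$ is contained in no $Z_z$, so it is not countable-dimensional by Lemma~\ref{lemmasmall}. The sets $X_t$ are pairwise disjoint and closed in $X$, whence $Y_t\cap Y_{t'}\subseteq Y\setminus X$ for $t\neq t'$. If $\varphi$ is a homeomorphism from $A\subseteq Y_t$ onto a subspace of $Y_{t'}$, it follows that $A\subseteq\supp(\varphi)\cup(Y\setminus X)$. Therefore $A$ is countable-dimensional.
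\end{proof}

Our construction needs an essential sequence in the ambient compactum, and the compact examples it produces are weakly infinite-dimensional. This suggests two problems.

\begin{question}
\begin{enumerate}[(1)]
\item Suppose that all Polish subspaces of a Polish space are $\sigma$-homogeneous. Must the space be countable-dimensional?
\item Is there a strongly infinite-dimensional piecewise rigid compactum?
\end{enumerate}
\end{question}

\end{document}
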